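\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bz}{\mathbf{z}}
\numberwithin{equation}{section}

\title{Invariant measures and convergence of the contact process with a hierarchy of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a contact process on $\Z^d$ with $q$ types of particles, each with its own birth rate, death rate and finite range. A particle can give birth onto sites that are empty or occupied by a type of lower priority. For $q=2$ this is the grass-bushes-trees process. We find all the invariant measures, for every $d$, every $q$ and all values of the parameters. A set of types has at most one coexisting equilibrium. This equilibrium exists if and only if each type can invade the equilibrium of those above it, and this holds on an open set of rates. We also prove convergence to these measures, including the complete convergence theorem for the grass-bushes-trees process whenever the trees are not critical. The main tool is a Bezuidenhout--Grimmett theorem for dependent oriented percolation that does not assume positive correlations.
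\end{abstract}

\section{Introduction}

In this work, we determine the invariant measures of a contact process whose types are ranked by priority, and we study convergence to them. The process describes species that compete for space, each of which can displace the species ranked below it.

The \emph{classic contact process} is due to Harris \cite{Harris}. Particles die at rate $1$ and give birth at rate $\lambda$ onto each empty site within a fixed range, and there is a critical value $\lambda_c$ for survival. Bezuidenhout and Grimmett \cite{BG} showed that survival is equivalent to a condition on a finite space-time box. As a result, the critical process dies out, and from any initial configuration the process converges to a mixture of $\delta_\emptyset$ and the upper invariant measure. The last statement is called the complete convergence theorem.

The \emph{hierarchical contact process} is a Markov process $\{\zeta_t\}_{t\ge0}$ on $\{0,1,\dots,q\}^{\Z^d}$, where $0$ stands for an empty site. Type $i$ has birth rate $\lambda_i>0$, death rate $\delta_i>0$ and range $1\le R_i<\infty$. The flip rates at $x$ are
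$$
\begin{array}{l}
c(x,\zeta,i\to0)=\delta_i,\\[2pt]
c(x,\zeta,j\to i)=\lambda_i\,\#\{y:\ 0<\|x-y\|\le R_i,\ \zeta(y)=i\}\qquad\text{if }j=0\text{ or }j>i .
\end{array}
$$
Thus:
\begin{itemize}
\item type $1$ is a classic contact process;
\item type $k$ is a contact process in the space left free by the types $1,\dots,k-1$, and has no effect on them.
\end{itemize}
This is the lattice version of the competition-colonization model of ecology \cite{Tilman}. For $q=2$ it is the grass-bushes-trees process of Durrett and Swindle \cite{DS}, in which type $1$ are trees and type $2$ are bushes. They gave a sufficient condition for coexistence when the range is large. The result closest to ours is that of Durrett and M\o ller \cite{DM}, who proved complete convergence under a slightly stronger condition. Later papers treat the long range limit \cite{DSch}, the one-dimensional interface \cite{AMPV,AMV} and random graphs \cite{FV}. Pent\'on Machado \cite{PM} found all the invariant measures of a one-dimensional variant in which each of two types has priority on a half-line. To our knowledge, the same question was open for the grass-bushes-trees process with general rates and ranges, and for $q\ge3$.

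We answer this question with no restriction on the parameters. To each set $S$ of types we associate an invariant measure $\nu_S$, and we call $S$ viable if all its types are present under $\nu_S$. Our first theorem states that the measures $\nu_S$ with $S$ viable are the only extremal invariant measures. The second characterizes viability by invasion from a single particle, and shows that each type dies out at its critical value. The third and fourth theorems give convergence.

The method of \cite{BG} has been extended to attractive spin systems \cite{BGray}, to environments that flip independently at each site or edge \cite{Remenik,SW,SS}, and to parasites living on a contact process \cite{Ma}. These proofs use the FKG inequality to send the particles in a chosen direction. This inequality is not available for $q\ge3$, since type $1$ harms type $3$ directly and helps it by removing type $2$. We argue in another way. If a surviving cluster is much thinner than its displacement, then it moves like a random walk. Two branches of it stay apart for $n$ steps with probability of order $n^{-1/2}$, while in $n$ steps there are about $n$ chances to branch. So the cluster cannot be thin. Choosing the rightmost branch then produces a drift, and the drift can be used for steering.

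Section \ref{sec:prelim} contains the construction of the process and the main results. In Section \ref{sec:perc}, we introduce a class of dependent oriented percolation systems and state Theorem \ref{thm:perc}, which is the key to all the other results. Section \ref{sec:proof5} is devoted to its proof. Theorems \ref{thm:inv} and \ref{thm:open} are proved in Section \ref{sec:inv}, and Theorems \ref{thm:conv} and \ref{thm:gbt} in Section \ref{sec:conv}.

\section{Preliminaries and statements of the main results}\label{sec:prelim}

\noindent\textbf{Notations.} We write $\|\cdot\|$ for the euclidean norm, $|\cdot|$ for the supremum norm, $x_1$ for the first coordinate of $x\in\Z^d$, and $e_1$ for the first unit vector. Distances are measured with $|\cdot|$. We set $B_r=\{x\in\Z^d:|x|\le r\}$ and $\Lambda_r=\{z\in\Z^d\times\Z:|z|\le r\}$. A quantity is $O(r^{-\infty})$ if it is $O(r^{-k})$ for every $k$. The positive constants $c$ and $C$ may change from line to line.

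\medskip
\noindent\textbf{The Harris construction.} We use independent Poisson processes on $\mathbb R$. For each type $i$, we put $i$-crosses at rate $\delta_i$ on each site, and $i$-arrows at rate $\lambda_i$ from $y$ to $x$ whenever $0<\|x-y\|\le R_i$. An $i$-cross removes a particle of type $i$. An $i$-arrow whose tail has type $i$ gives this type to its head, unless the head holds a type smaller than $i$. All initial configurations evolve with the same marks. For $s<t$, we have $\zeta_t(x)=k$ if and only if some particle of type $k$ at time $s$ is joined to $(x,t)$ by a path that jumps only along $k$-arrows, avoids the $k$-crosses and meets no particle of type smaller than $k$. We recall that the probability that a sequence of arrows starting or ending at the origin travels distance $r$ in one unit of time is $O(r^{-\infty})$.

\medskip
\noindent\textbf{The stationary processes.} For each $S\subset\{1,\dots,q\}$ we define a process $\{\xi^S_t\}_{t\in\mathbb R}$ by recursion, starting with $\xi^\emptyset\equiv0$. Let $k>\max S$, where $\max\emptyset=0$. A path is \emph{$(S,k)$-open} if it jumps only along $k$-arrows, avoids the $k$-crosses and visits only points where $\xi^S=0$. We set $\xi^{S\cup\{k\}}_t(x)=k$ if an $(S,k)$-open path coming from time $-\infty$ ends at $(x,t)$. Otherwise we set $\xi^{S\cup\{k\}}_t(x)=\xi^S_t(x)$. The process $\xi^S$ is stationary and follows the rules above. Hence the law $\nu_S$ of $\xi^S_0$ is invariant.

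We say that $S$ is \emph{viable} if every type of $S$ has positive density under $\nu_S$. For any $S$, the types with positive density form a viable set $S'$, and $\xi^S=\xi^{S'}$ almost surely. We denote by $\theta(S,k)$ the probability that an infinite $(S,k)$-open path starts at $(0,0)$. This is the probability that the origin is empty under $\nu_S$ and that one particle of type $k$ placed there has descendants forever.

Given an initial configuration, let $\mathcal S$ be the set of types that never become extinct. Let $\mathcal P\subset\mathcal S$ be the set of types that \emph{persist}, that is, the set of $k$ such that
$$
\liminf_{t\to\infty}\ t^{-1}\inf\{|x|:\zeta_t(x)=k\}=0 .
$$
The following results hold for all $d\ge1$ and all rates and ranges.

\begin{theorem}\label{thm:inv}
Every invariant measure of the hierarchical contact process is a convex combination of the measures $\nu_S$ with $S$ viable, and these are the extremal ones. In particular, there is at most one invariant measure under which all the types are almost surely present.
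\end{theorem}

\begin{theorem}\label{thm:open}
\begin{itemize}
\item[(a)] Let $S$ be viable and $k>\max S$. Then $S\cup\{k\}$ is viable if and only if $\theta(S,k)>0$.
\item[(b)] The set of rates $(\lambda_i,\delta_i)_{i\le q}$ for which a given set of types is viable is open. In particular, $\theta(S,k)=0$ at the critical value of $\lambda_k$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:conv}
Let $S$ be viable.
\begin{itemize}
\item[(a)] For every initial configuration, almost surely on $\{\mathcal P=S\}$ there is $c>0$ such that $\zeta_t=\xi^S_t$ in $B_{ct}$ for all large $t$. For every cylinder set $F$,
$$\lim_{t\to\infty}\pr(\zeta_t\in F;\ \mathcal P=S)=\nu_S(F)\,\pr(\mathcal P=S).$$
\item[(b)] Suppose that the set of types present in $\zeta_0$ is almost surely $S$. Then $\pr(\mathcal P=S)>0$. If in addition the law of $\zeta_0$ is translation invariant, then $\zeta_t$ converges in distribution to $\nu_S$.
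\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:gbt}
Let $q=2$ and let $\zeta_0$ be any configuration. Suppose that $\lambda_1/\delta_1\ne\lambda_c(d,R_1)$, or that $\zeta_0$ has finitely many trees. Then $\zeta_t$ converges in distribution to
$$\sum_{S\subset\{1,2\}}\pr(\mathcal S=S)\,\nu_S .$$
\end{theorem}

\begin{remark}
Theorem \ref{thm:inv} does not assume translation invariance and includes the critical parameters. Theorem \ref{thm:conv} is a complete convergence theorem whenever $\mathcal P$ is almost surely viable. We do not prove convergence on the event that $\mathcal P$ is not viable, except in the cases covered by Theorem \ref{thm:gbt}.
\end{remark}

\section{Dependent oriented percolation systems and a finite-size criterion}\label{sec:perc}

We attach i.i.d.\ variables, called the \emph{noise}, to the segments $\{x\}\times[t,t+1]$, $(x,t)\in\Z^d\times\Z$. Let $\F_t$ be generated by the noise before time $t$. An event or variable is \emph{$r$-local} if it is determined by the noise in $\Lambda_r$. The translate of an event $D$ by $z$ is written $D(z)$.

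Each point $z\in\Z^d\times\Z$ has a \emph{label} $\omega(z)$ in a countable set, and $\omega$ is a function of the noise that commutes with translations. The label may carry other information, but it tells whether $z$ is \emph{free} and lists the finitely many edges that enter and leave $z$. An edge goes from a free point $(x,t)$ to a free point $(y,t+1)$. A \emph{path} $\gamma$ is a sequence of one or more free points joined by edges, and $\gamma(t)$ is its position at time $t$. We write $z\to z'$, $z\to\infty$ and $-\infty\to z$ with the usual meaning. If $z\to z'$, we call $z'$ a descendant of $z$. A point is \emph{$n$-alive} if a path of $n$ steps starts there. We set
$$\theta=\pr(0\to\infty),\qquad\hat\theta=\pr(-\infty\to0).$$

\begin{definition}
A family of events $(N_r)_{r\ge1}$ is \emph{negligible} if there are $a>0$ and $s$-local events $D_s$, $s\in\mathbb N$, such that $\pr(D_s)=O(s^{-\infty})$ and, for large $r$, $N_r\subset\bigcup_{s\ge r^a}D_s$ almost surely.
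\end{definition}

After reindexing, it is enough that $D_s$ be $s^C$-local. So a family remains negligible if we replace $r$ by a power of $r$, or take the union over all larger indices, or take the union of the translates by $z\in\Lambda_{r^C}$. Moreover, if $\chi_r$ is an $r^C$-local variable (possibly constant), then for each $k$
\begin{equation}\label{eq:cond}
\text{the events }\{\pr(N_r\mid\F_0,\chi_r)>r^{-k}\}\text{ form a negligible family.}
\end{equation}
Indeed, for large $k'$ such an event implies that $\pr(D_s\mid\F_0,\chi_r)>s^{-k'}$ for some $s\ge r^a$. This last event is $s^C$-local and has probability at most $s^{k'}\pr(D_s)$.

We consider three hypotheses. Each is preserved when time is reversed.
\begin{itemize}
\item[(H1)] For each $r$ there is an $r$-local label $\omega^r(0)$, with no edge longer than $r$, such that $\pr(\omega(0)\ne\omega^r(0))\le\varphi(r)$, where $\varphi(r)=O(r^{-\infty})$.
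\item[(H2)] The law of the graph is invariant under permutations and reflections of the spatial coordinates.
\item[(H3)] There is $\beta\ge2$ such that, for each large $n$, there are events $J_n$ and $W_n$ determined by the noise and the labels in $B_{n^\beta}\times[0,n]$, with the following properties:
\begin{itemize}
\item[(a)] $\pr(J_n)>0$ and $(W_n^c)$ is negligible;
\item[(b)] on $J_n\cap W_n$, every free point of $B_n\times\{0\}$ is joined to every free point of $B_n\times\{n\}$;
\item[(c)] $J_n$ is independent of the $\sigma$-algebra generated by $W_n$, the noise and the paths in $\{t\le0\}$ and in $\{t\ge n\}$, and the events $J_n(x,0)$, $W_n(x,0)$ with $|x|>2n^\beta$.
\end{itemize}
\end{itemize}
Under (H1), we have $\omega^s(0)=\omega(0)$ for all large $s$ almost surely. Hence the events $\{\omega(0)\neq\omega^r(0)\}\subset\bigcup_{s>r}\{\omega^s(0)\ne\omega^{s-1}(0)\}$ form a negligible family. Hypothesis (H3) is a form of finite energy, and $\pr(J_n)$ may be arbitrarily small.

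\begin{theorem}\label{thm:perc}
Assume (H1)--(H3) and $\max\{\theta,\hat\theta\}>0$. Then $\theta$ and $\hat\theta$ are both positive. Moreover, there is $c_*>0$ such that, outside an event of probability $O(t^{-\infty})$:
\begin{itemize}
\item[(i)] if $0$ is $t$-alive, then $0\to\infty$;
\item[(ii)] if $0\to\infty$, then some infinite path from $0$ satisfies $|\gamma(u)|\le\sqrt{\max\{u,t\}}$ for all $u$;
\item[(iii)] if $0\to\infty$, then $0$ is joined to every $(x,t)$ such that $|x|\le c_*t$ and $-\infty\to(x,t)$, by a path with $|\gamma(u)-ux/t|\le\sqrt t$ for all $u\le t$.
\end{itemize}
The same holds with time reversed.
\end{theorem}

The rest of this section uses only (H1). The first lemma says that no path can spend much of its time at unusual points. Its proof is a first moment bound of the kind used for greedy lattice animals \cite{CGGK}.

\begin{lemma}\label{lem:sparse}
Let $(N_r)$ be negligible and $\delta>0$. There are $r_0$ and $C_0$ such that the following events, indexed by $n$, form a negligible family: some path of $n$ steps from $0$ has total length greater than $C_0n$, or has more than $\delta n$ points $z$ at which $\bigcup_{r\ge r_0}N_r(z)$ occurs.
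\end{lemma}

\begin{proof}
We enlarge $D_s$ so that it contains $\{\omega^s(0)\ne\omega^{s-1}(0)\}$. Let $F_{m,s}$ be the event that some sequence of distinct points $0=z_0,z_1,\dots$ with $\sum|z_{i+1}-z_i|\le m$ has more than $m/s^3$ points at which $D_s$ occurs. This event is $(m+s)$-local. On it we can choose $j=\lceil ms^{-3}(4s+1)^{-d-1}\rceil$ such points at mutual distances greater than $2s$. The number of lists of $j$ points whose successive differences have total length at most $m$ is at most
$$e^{j}\Big(\sum_{z}e^{-|z|j/m}\Big)^j\le\big(C(m/j)^{d+1}\big)^j\le(Cs^C)^j .$$
By independence, $\pr(F_{m,s})\le(Cs^C\pr(D_s))^j$. Choose $s_1\ge4$ such that the base is at most $1/2$ for $s\ge s_1$. For these $s$ the bound is $O((m+s)^{-\infty})$, since either $j\ge\sqrt m$ or $s\ge cm^c$. Thus the events $\bigcup_{m\ge n,\,s\ge s_1}F_{m,s}$ form a negligible family.

Outside this union, take a path with $n$ steps and total length $m\ge n$. If a step from $z$ has length $l\ge s_1$, then $D_s(z)$ occurs for some $s\ge l$. So such steps have total length at most $\sum_{s\ge s_1}s\cdot m/s^3\le m/2$, and $m\le2s_1n$. The number of points in the statement is at most $\sum_{s\ge r_0^a}m/s^3$, which is at most $\delta n$ for large $r_0$.
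\end{proof}

\begin{definition}
The point $(x,t)$ is \emph{$(N,v)$-bad} if it is $N$-alive and there is $y\in\mathbb R^d$ with $|y-x|\le vN^2$ such that $(x,t)$ has no $N$-alive descendant at time $t+N^2$ within distance $N$ of $y$.
\end{definition}

\begin{proposition}\label{prop:ms}
Let $\alpha_0=30(d+1)$. There is $N_*=N_*(d,\varphi)$ with the following property. Suppose that, for some integer $N_0\ge N_*$ and some $v_0\in[N_0^{-1/2},1]$,
\begin{equation}\label{eq:crit}
\pr(0\text{ is }(N_0,v_0)\text{-bad})<N_0^{-\alpha_0}.
\end{equation}
Then:
\begin{itemize}
\item[(i)] $\pr(0\text{ is }t\text{-alive};\ 0\not\to\infty)=O(t^{-\infty})$, with constants that depend only on $d$, $\varphi$ and $N_0$.
\item[(ii)] Let $b>0$. Outside an event of probability $O(t^{-\infty})$, if $0\to\infty$, then for every $y$ with $|y|\le v_0t/4$ some infinite path from $0$ satisfies $|\gamma(u)-uy/t|\le t^b$ for all $u\le t$.
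\item[(iii)] There is $n_0$ such that the following event has probability at least $0.9$ whenever $s$ is a power of $2$: every $z\in B_{\sqrt s}\times\{-s\}$ with $z\to\infty$ has a descendant in $B_{n_0}\times\{0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N_{k+1}=N_k^5$ and $v_{k+1}=v_k-2/N_k$, so that $v_k\ge v_0/2$. We say $k$-bad for $(N_k,v_k)$-bad, and denote by $p_k$ the probability that $0$ is $k$-bad. Fix $k$ and write $N=N_k$. A \emph{route} is a curve $g$ in $\mathbb R^d$ with speed at most $v_k-1/N$. Suppose that a point at time $t$ is $N$-alive, within distance $N$ of $g(t)$ and not $k$-bad. Then it has an $N$-alive descendant at time $t+N^2$ within distance $N$ of $g(t+N^2)$. So a route can be followed as long as there is no $k$-bad point within distance $N$ of it.

Suppose that $\omega=\omega^N$ in $\Lambda_{2N^{11}}$ and that the $k$-bad points of $\Lambda_{N^{11}}$ are covered by nine balls of radius $6N^3$. We show that $0$ is not $(k+1)$-bad. Let $\gamma$ be a path of $N^5$ steps from $0$, and let $|y|\le v_{k+1}N^{10}$. One of the ten time intervals $[2iN^4,(2i+1)N^4]$, $0\le i\le 9$, meets no ball. We start ten routes from the point of $\gamma$ at the beginning of this interval. Route $j$, $0\le j\le9$, moves by $30jN^3e_1$ during the interval. It then goes linearly to $y+30jN^3e_1$, which it reaches at time $N^{10}$, and stays there for time $N^5$. The speeds are admissible because the starting point lies in $B_{18N^5}$. After the interval the routes are translates of each other, and each ball comes within distance $N$ of at most one of them. So one route can be followed, and it gives the required descendant.

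If there is no such covering, there are ten $k$-bad points at mutual distances greater than $6N^3$. Being $k$-bad for the labels $\omega^N$ is a $3N^3$-local event. Therefore
$$p_{k+1}\le CN^{11(d+1)}\varphi(N)+\Big(CN^{11(d+1)}\big(p_k+N^{3(d+1)}\varphi(N)\big)\Big)^{10}.$$
If $\alpha\ge\alpha_0$, $p_k\le N_k^{-\alpha}$ and $N_k$ is large in terms of $\alpha$ and $\varphi$, this gives $p_{k+1}\le N_{k+1}^{-6\alpha/5}$. We obtain first $p_k\le N_k^{-\alpha_0}$ for all $k$, and then $p_k=O(N_k^{-\infty})$.

For (i), let $N_k\le t<N_{k+1}$. Outside probability $O(t^{-\infty})$, there is no $j$-bad point in $\Lambda_{N_j^6}$ for any $j\ge k$. Following the constant route, if $0$ is $N_j$-alive then it is $N_{j+1}$-alive.

For (ii), take the largest $k$ with $N_k^4\le t^b$, where we may assume $b<1$. Outside probability $O(t^{-\infty})$, the box $\Lambda_{3t}$ has no $k$-bad point, no edge longer than $N_k$ and, by (i), no $N_k$-alive point $z$ with $z\not\to\infty$. We then follow the straight route.

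For (iii), let $\Gamma_s$ be the event that every $z\in B_{\sqrt s}\times\{-s\}$ with $z\to\infty$ has a descendant $z'\in B_{\sqrt{s/2}}\times\{-s/2\}$ with $z'\to\infty$. By (ii), there is a power $s_0$ of $2$ such that, with probability at least $0.95$, $\Gamma_s$ occurs for all larger powers of $2$. The scales $s\le s_0$ involve finitely many starting points. For large $n_0$, with probability at least $0.95$ all their descendants at time $0$ lie in $B_{n_0}$.
\end{proof}

\section{Proof of Theorem \ref{thm:perc}}\label{sec:proof5}

In this section we assume (H1)--(H3) and $\theta>0$. Our main task is to prove \eqref{eq:crit}. In Subsection \ref{sub:restart} we show that a long path gives birth to an almost independent copy of the cluster of the origin. In Subsection \ref{sub:walk} we use this to find random walks inside the cluster. Subsection \ref{sub:drift} shows that these walks can have a drift, and Subsection \ref{sub:end} completes the proof.

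\subsection{Restarting a path}\label{sub:restart}

Let $\kappa_z$ be the set of paths that end at $z=(x,t)$, and $\mathcal C_z$ the set of paths that start there. We define $\kappa^r_z$ and $\mathcal C^r_z$ by exploring from $z$ in the same way, but using at time distance $u$ from $z$ the labels $\omega^s$ with $s=\max\{r,\lfloor u/2\rfloor\}$. The points reached at that time are within distance $3s^2$ of $z$. Hence $\kappa^r_z=\kappa_z$ and $\mathcal C^r_z=\mathcal C_z$ on the event
$$X_r(z)=\{\omega(z')=\omega^s(z')\text{ whenever }s\ge r\text{ and }|z'-z|\le3s^2\},$$
whose complements form a negligible family. Note that $\mathcal C^r_z$ depends only on the noise after time $t-r$, and that $\kappa^r_z$ is $\F_{t+r}$-measurable. Also, $\kappa^r_0$ is determined by $\F_0$ and the $4r^2$-local variable $\chi_r=(\omega^r(z'))_{|z'|\le3r^2}$.

For $j\in\{1,2\}$, a \emph{$j$-point} $\bz$ is a list of $j$ points with the same time, and a \emph{$j$-path} is a list of $j$ paths over the same time interval. Expressions such as $\bz\to\bz'$ and $W_m(\bz)$ mean that the property holds for each component. We write $\pr^*_\bz=\pr(\,\cdot\mid\bz\to\infty)$ and $\pr^*=\pr(\,\cdot\mid0\to\infty)$. For $j=2$, approximation by local events shows that $\pr(\bz\to\infty)$ tends to $\theta^2$ as the distance between the components grows.

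\begin{lemma}\label{lem:regular}
For every $\delta>0$ there is $c_0>0$ such that, for all large $m$, one can define \emph{regular} and \emph{typical} points, in a translation covariant way, with the following properties. Regularity of $(x,t)$ is $\F_t$-measurable, typical points are regular, and:
\begin{itemize}
\item[(a)] The events that some path of $n$ steps from $0$ has more than $\delta n$ points that are not typical form a negligible family.
\end{itemize}
Let $\bz$ be a $j$-point at time $t$, with components at distance greater than $2m^2$ if $j=2$. Let $E$ be an event determined by $\kappa_\bz$. Then, almost surely:
\begin{itemize}
\item[(b)] If $E$ occurs and $\bz$ is typical, then $\pr(E\mid\F_t)\ge c_0$.
\item[(c)] If $\bz$ is regular and $A$ is determined by the paths that start in $\bz+B_m\times\{m\}$, then
$$\big|\pr(E\cap W_m(\bz)\cap A\mid\F_t)-\pr(E\mid\F_t)\pr(A)\big|\le5/m .$$
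\end{itemize}
\end{lemma}

\begin{proof}
The variable $\chi_r$ takes countably many values. So there is $c_r>0$ such that, with probability at least $1-e^{-r}$, the value it takes has probability at least $c_r$ given $\F_0$. This is a $4r^2$-local event. Let $N_r$ be the union of its complement, of $X_r(0)^c$, and of $\{\pr(X_r(0)^c\mid\F_0,\chi_r)>1/2\}$. This family is negligible by \eqref{eq:cond}. Fix $r=r_0$ as in Lemma \ref{lem:sparse}, with $\delta/2$ in place of $\delta$. Outside $N_r$, the value taken by $\kappa_0$ has probability at least $c'=c_r/2$ given $\F_0$.

Let $\rho=\lfloor m/2\rfloor$. We call $0$ regular if
$$\pr\Big(W_m^c\cup X_\rho(0)^c\cup\bigcup_{y\in B_m}X_\rho(y,m)^c\ \Big|\ \F_0\Big)\le1/m ,$$
and typical if, in addition, $N_r$ does not occur. Item (a) follows from \eqref{eq:cond} and Lemma \ref{lem:sparse}.

For $j=1$, item (b) holds with $c'$. For $j=2$, the variables $\kappa^\rho$ of the two components are independent given $\F_t$. So the value taken by $\kappa_\bz$ has conditional probability at least $(c'-1/m)^2-2/m$. We may take $c_0=c'^2/2$.

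For (c), let $\tilde E$ and $\tilde A$ be the events $E$ and $A$ computed from $\kappa^\rho$ and $\mathcal C^\rho$. Then $\tilde E\in\F_{t+\rho}$ and $\tilde A$ is independent of $\F_{t+\rho}$, so $\pr(\tilde E\cap\tilde A\mid\F_t)=\pr(\tilde E\mid\F_t)\pr(\tilde A)$. By regularity, going back to $E\cap W_m(\bz)\cap A$ and to $E$ changes each conditional probability by at most $2/m$. Finally, $|\pr(\tilde A)-\pr(A)|\le1/m$.
\end{proof}

\begin{lemma}\label{lem:restart}
Let $a,\delta,\epsilon\in(0,1)$. There are $m$, $C$ and a negligible family $(N_r)$ such that the following holds for all large $r$. Let $\mathcal Z$ be a set of $j$-points of $\Lambda_r$ with times at least $u$, whose components are at distance at least $r^a$ if $j=2$. For each $\bz\in\mathcal Z$, let $\bz'=\bz+(y,m)$ for some $y=y(\bz)\in B_1$. Let $E_\bz$ be determined by $\kappa_\bz$, and let $A_\bz$ be determined by $\mathcal C_{\bz'}$ and satisfy $\pr^*_{\bz'}(A_\bz)\ge p$. Define
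\begin{align*}
H&=\{\text{some $j$-path in $\Lambda_r$ has $n\ge r^a$ steps and at least $\delta n$ $j$-points $\bz\in\mathcal Z$ for which $E_\bz$ occurs}\},\\
G&=\bigcup_{\bz\in\mathcal Z}E_\bz\cap\{\bz\to\bz'\to\infty\}\cap A_\bz .
\end{align*}
Then
\begin{equation}\label{eq:restart}
\pr(G\mid\F_u)\ge(p-\epsilon)\,\pr(H\mid\F_u)-C\,\pr(N_r\mid\F_u).
\end{equation}
Moreover, outside $N_r$, the event $X_\rho(z)$ occurs for all $z\in\Lambda_{2r}$, where $\rho=\lfloor r^{a/2}\rfloor$.
\end{lemma}

\begin{proof}
We may assume that $p>\epsilon$ and that $\bz$ is free on $E_\bz$. We apply Lemma \ref{lem:regular} with $\delta/4$, and take $m$ such that $5/m$ is much smaller than $\epsilon c_0\theta^2$. Let $N_r$ be the event that the last assertion of the lemma fails, or that some path in $\Lambda_r$ with $n\ge r^a$ steps has more than $\delta n/4$ points that are not typical.

A \emph{candidate} at time $t$ is a regular $\bz\in\mathcal Z$ at that time with $\pr(E_\bz\mid\F_t)\ge c_0$. Set
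$$V_\bz=E_\bz\cap W_m(\bz)\cap J_m(\bz)\cap\{\bz'\text{ is }\rho\text{-alive}\},\qquad V'_\bz=V_\bz\cap\{\bz'\to\infty\}\cap A_\bz .$$
By (H3)(b), $V'_\bz\subset G$. By (H3)(c), the event $J_m(\bz)$ contributes exactly a factor $\pr(J_m)^j$ to the probabilities of $V_\bz$ and $V'_\bz$ given $\F_t$. The probability that $\bz'$ is $\rho$-alive but $\bz'\not\to\infty$ tends to $0$ with $1/r$. Hence Lemma \ref{lem:regular}(c) gives, for a candidate and for large $r$,
\begin{equation}\label{eq:trial}
\pr(V_\bz\mid\F_t)\ge c_1,\qquad\pr(V'_\bz\mid\F_t)\ge(p-\epsilon/2)\,\pr(V_\bz\mid\F_t),
\end{equation}
where $c_1>0$ does not depend on $r$. Using $\kappa^\rho$ and $\omega^\rho$, we obtain an event $\tilde V_\bz\in\F_{t+3\rho}$ that coincides with $V_\bz$ outside $N_r$.

We make successive trials. Each trial takes the first candidate $\bz$, in a fixed order, at the first time that has a candidate and is at least $3\rho$ after the previous trial. We stop when $\tilde V_\bz$ occurs, or after $K$ trials. In the rest of the proof all probabilities are conditional on $\F_u$. Let $\sigma$ be the expected number of trials for which $V_\bz$ occurs. Outside $N_r$ there is at most one such trial, so \eqref{eq:trial} gives
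$$\pr(G)\ge(p-\epsilon/2)\sigma-K\pr(N_r).$$
On $H\setminus N_r$, at least $\delta r^a/2>3\rho K$ times have a candidate, by Lemma \ref{lem:regular}(b). So either $V_\bz$ occurs at some trial, or $K$ trials are made. The expected number of trials is at most $\sigma/c_1$. Therefore $\pr(H)\le\sigma+\sigma/(c_1K)+\pr(N_r)$. Taking $K\ge2/(c_1\epsilon)$, we obtain \eqref{eq:restart}.
\end{proof}

We refer to an application of this lemma as a \emph{restart}. Often we need only the following consequence. Suppose that $F$ coincides, up to probability $o(1)$, with an event of $\F_u$. Then $\pr(F\cap G)\ge(p-\epsilon)\pr(F\cap H)-o(1)$. If $G\subset\{0\to\infty\}$, we can divide by $\theta$ and replace $\pr$ by $\pr^*$. When the conclusion that we draw from $G$ does not involve $m$, the term $\epsilon$ can be absorbed in $o(1)$.

\subsection{Random walks inside the cluster}\label{sub:walk}

Let $L=L(T)$ be the smallest integer such that, with $\pr^*$-probability greater than $9/10$, all paths from $0$ stay in $B_L$ up to time $T$. This is nondecreasing in $T$. The terms $o(1)$ below refer to $T\to\infty$.

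\begin{lemma}\label{lem:scale}
\begin{itemize}
\item[(a)] There are $b\in(0,1)$ and $C_0$ such that $T^b\le L\le C_0T$ for large $T$.
\item[(b)] For each $K\in\mathbb N$, with $\pr^*$-probability at least $1-10^{-K}-o(1)$, some infinite path from $0$ stays in $B_{2KL}$ up to time $T$.
\item[(c)] For large $T$, with $\pr^*$-probability at least $1/(50d)$, some infinite path from $0$ stays in $B_{6L}$ up to time $T$ and has $\gamma_1(T)\ge L/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The upper bound follows from Lemma \ref{lem:sparse}. For the lower bound, we use restarts with $r=T^2$ and $a=1/4$. By (H2), for every $n$,
\begin{equation}\label{eq:half}
\pr^*(\text{some infinite path from $0$ has $\gamma_1\ge0$ at half or more of the times in }[1,n])\ge1/2 .
\end{equation}
Let $f=f(T)\ge0$ be the largest integer such that, with $\pr^*$-probability at least $1/10$, some infinite path from $0$ has $\gamma_1\ge f$ at $T/10$ or more times of $[1,T]$. Then $f\le L$.

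We restart from the descendants of $0$ with $x_1\ge f$ and $t\le T$, taking for $A_\bz$ the translate of the event just described. So, with $\pr^*$-probability at least $1/200$, some path from $0$ has $\gamma_1\ge2f$ at $T/10$ or more times of $[1,3T]$.

Let $U_i$ be the event that some path from $0$ with at most $5iT$ steps has $|\gamma_1|\ge2f$ at $T/10$ or more times. With $F=U_i^c$, we restart from the descendants of $0$ at times in $[5iT+T/2,5iT+T]$. We use the event of the last paragraph if $x_1\ge0$, and its reflection otherwise. This gives $\pr^*(U_{i+1})\ge\pr^*(U_i)+\pr^*(U_i^c)/200-o(1)$. Hence $\pr^*(U_{1000})\ge0.99$ for large $T$.

Finally, we restart from the descendants with $|x_1|\ge2f$ and $t\le5000T$. We take $y=\pm e_1$ pointing away from the origin, and use \eqref{eq:half} or its reflection with $n=4000T$. By symmetry, with $\pr^*$-probability at least $0.24$, some infinite path has $\gamma_1\ge2f+1$ at $2000T$ or more times of $[1,10^4T]$. Thus $f(10^4T)\ge2f(T)+1$ for large $T$, which proves (a).

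From now on, $r$ is a fixed power of $T$, and $a$ is so small that $w=\lceil r^a\rceil$ is $o(\sqrt L)$. Outside $N_r$, any $O(w)$ steps of a path in $\Lambda_{2r}$ move it by $o(L)$.

(b) Let $D$ be the event that some infinite path from $0$ leaves $B_L$ by time $T$. Then $\pr^*(D)<1/10$, which gives the case $K=1$. Assume the result for $K$. Let $E_\bz$ be the event that some path from $0$ to $\bz$ stays in $B_{3L/2}$ and leaves $B_L$ by time $T$. Let $A_\bz$ be the translate of the event in (b). Then $G\subset D$, and $D\subset H$ up to probability $o(1)$. So the event in (b) for $K+1$ has probability at least $\pr^*(D^c)+(1-10^{-K})\pr^*(D)-o(1)$.

(c) By the minimality of $L$ and (H2), with $\pr^*$-probability at least $1/(20d)$, some path from $0$ leaves $B_{L-1}$ by time $T$ and first does so at a point with $x_1\ge L$. Its previous $w+1$ points lie in $B_L\cap\{x_1\ge3L/4\}$, and we restart from such points. We ask that the new path stay within distance $4L$ of its starting point for $T$ steps. If it starts before time $T$, we also ask that its first coordinate at time $T$ be no smaller than at the start. By (b) and (H2), we can take $p=0.49$.
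\end{proof}

Fix $K\ge3$. Let $\Sigma_K$ be the set of values of $\gamma(T)$, over the paths from $0$ that have $T+\lfloor\sqrt L\rfloor$ steps and stay in $B_{2KL}$ up to time $T$. A \emph{step law} is the $\pr^*$-law of a random point $X$, possibly chosen with additional randomness, such that $X\in\Sigma_K$ if $\Sigma_K\ne\emptyset$ and $X=0$ otherwise. Mixtures of step laws are step laws. By (H2), so are their images under the symmetries of $\Z^d$.

\begin{lemma}\label{lem:walk}
Fix $K\ge3$, $n\ge0$, $\eta>0$, $C$ and $j\in\{1,2\}$. Let $\mathbf x\in(B_{T^C})^j$, $U_0=\{\mathbf x\}$ and $U_1,\dots,U_{n-1}\subset(\Z^d)^j$. If $j=2$, assume that the two components of each element of these sets are at distance at least $(4K+\eta)L$. Let $(Z_i)$ consist of $j$ independent random walks started from $\mathbf x$, whose increments have a given step law. Then, with $\pr^*_{(\mathbf x,0)}$-probability at least
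$$\pr(Z_i\in U_i\text{ for all }i<n)-jn10^{-K}-o(1),$$
some infinite $j$-path from $(\mathbf x,0)$ is within distance $(2K+\eta)L$ of $U_i$ during $[iT,(i+1)T]$, for all $i<n$. The term $o(1)$ is uniform in $\mathbf x$, the sets and the step law.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $\eta$ and $C$. The case $n=0$ is trivial. For $\mathbf y\in U_1$, let $g(\mathbf y)$ be the positive part of the bound for $n-1$ steps and the sets $\{\mathbf y\},U_2,\dots,U_{n-1}$, without the term $o(1)$. Set $g=0$ outside $U_1$. If $n=1$, set $g\equiv1$.

Let $\boldsymbol\Sigma$ be the product of the sets $\Sigma_K$ built from the components of $\mathbf x$. Outside probability $o(1)$, each factor is determined by the noise within spatial distance $2KL+o(L)$ of its component. A nonempty factor comes from a $T$-alive point, and $\pr(0\text{ is }T\text{-alive};\,0\not\to\infty)=o(1)$. Therefore, under $\pr^*_{(\mathbf x,0)}$, the factors are within $o(1)$ in total variation of independent translates of $\Sigma_K$ under $\pr^*$. By Lemma \ref{lem:scale}(b),
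\begin{equation}\label{eq:max}
\E^*_{(\mathbf x,0)}\max_{\mathbf y\in\boldsymbol\Sigma}g(\mathbf y)\ge\E g(Z_1)-j10^{-K}-o(1),
\end{equation}
where the maximum of the empty set is $0$.

Fix $M\in\mathbb N$. For $0\le l<M$, let $p_l=1-l/M$ and $I_l=[T+2lw,T+(2l+1)w]$. Say that a $j$-path from $(\mathbf x,0)$ has level $l$ if it stays within distance $2KL$ of $\mathbf x$ up to time $T$ and $g(\gamma(T))\ge p_l$. Let $H_l$ be the event that some $j$-path of level $l$ reaches the end of $I_l$, and let $F_l=\bigcap_{l'<l}H_{l'}^c$.

With $F=F_l$, we restart during $I_l$ from the $j$-paths of level $l$. Each relevant $\bz'$ is within distance $o(L)$ of some $(\mathbf y,T)$ with $g(\mathbf y)\ge p_l$. We fix such a $\mathbf y$. For $A_\bz$ we take the event of the induction hypothesis, with $\eta/2$ and with the sets translated so that $\mathbf y$ goes to the position of $\bz'$. The resulting event $G_l$ satisfies
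$$\pr(F_l\cap G_l)\ge(p_l-\epsilon)\pr(F_l\cap H_l)-o(1).$$
Outside probability $o(1)$, $G_l$ provides the required $j$-path. The events $F_l\cap G_l$ are disjoint because $G_l\subset H_l$. Moreover, $\sum_lp_l\mathbf 1_{F_l\cap H_l}\ge\max_{\boldsymbol\Sigma}g-1/M$. We sum over $l$, divide by $\pr((\mathbf x,0)\to\infty)$ and use \eqref{eq:max}. Since $M$ and $\epsilon$ are arbitrary, the result follows.
\end{proof}

\subsection{Existence of a drift}\label{sub:drift}

Let $X^+$ be uniform among the points of $\Sigma_K$ with the largest first coordinate, and $X^+=0$ if $\Sigma_K=\emptyset$. By (H2), $\E^*X^+=\Delta_K(T)Le_1$, where
$$\Delta_K(T)=\frac1{2L}\,\E^*\max_{x,y\in\Sigma_K}(x_1-y_1).$$
This quantity is nondecreasing in $K$. The next proposition takes the place of the FKG inequality.

\begin{proposition}\label{prop:drift}
There is $K$ such that $\limsup_{T\to\infty}\Delta_K(T)>0$.
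\end{proposition}

\begin{proof}
Suppose that $\Delta_K(T)\to0$ for every $K$. We fix a large even integer $A$ and set $K=\lceil2\log A\rceil$, so that $10^{-K}\le A^{-4}$. We use the symmetric step law of $\pm X^+$, with a fair random sign. By Lemma \ref{lem:scale}(c), its first coordinate has variance at least $L^2/(200d)$.

\begin{claim}\label{cl:slow}
For large $T$, $L(AT)\le A^{2/3}L(T)$.
\end{claim}

\begin{proof}[Proof of the claim]
We apply Lemma \ref{lem:walk} with $n=A$ and $U_i=B_{A^{2/3}L/8}$. By Kolmogorov's inequality, with $\pr^*$-probability at least $1-1/(100d)$, some infinite path stays in $B_{A^{2/3}L/4}$ up to time $AT$. If $L(AT)>A^{2/3}L(T)$, we compare this path with the one given by Lemma \ref{lem:scale}(c) at time $AT$. We get $\Delta_3(AT)\ge1/(800d)$, which is impossible for large $T$.
\end{proof}

Let $T_i=A^i$ and $g_i=A^{1/6}L(T_{i-1})$. The \emph{gap} of a pair $(x,x')$ is $x_1-x'_1$.

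\begin{claim}\label{cl:pair}
Fix $C$. For large $i$, let $\bz\in\Lambda_{T_i^C}$ be a $2$-point with time in $[2T_i,3T_i]$ and gap at least $g_i/2$. Then, with $\pr^*_\bz$-probability at least $8/A$, some infinite $2$-path from $\bz$ has gap at least $g_{i+1}$ throughout $[T_{i+1},2T_{i+1}]$.
\end{claim}

\begin{proof}[Proof of the claim]
We use Lemma \ref{lem:walk} with $T=T_{i-1}$, $n=2A^2$, $j=2$ and $\eta=1$. The set $U_k$ consists of the pairs with gap at least $5KL$ if $1\le k<A^2/2$, and at least $g_{i+1}+5KL$ otherwise. Let $Y_k$ be the change in the gap of the two walks after $k$ steps, and let $x=g_i/4\ge5KL$. By Claim \ref{cl:slow}, $g_{i+1}\le A^{5/6}L$. So it suffices that the following two events occur together with probability at least $9/A$:
$$\{Y_k\ge-x\text{ for all }k\le n\},\qquad\{Y_k\ge A^{5/6}L\text{ for all }A^2/2\le k\le n\}.$$
Both are increasing in the independent increments of $Y$, so they are positively correlated. The increments are bounded by $4KL$ and have variance at least $cL^2$. By the invariance principle, the second event has probability bounded below uniformly in large $A$. By L\'evy's reflection inequality, the first has probability at least $\pr(|Y_n|\le x)$. Now $Y_n$ is the difference of two i.i.d.\ variables, each of which lies in $[-4KL\sqrt n,4KL\sqrt n]$ with probability at least $3/4$. Dividing this interval into pieces of length $x$ and using the Cauchy--Schwarz inequality, we get
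$$\pr(|Y_n|\le x)\ge\frac{cx}{KL\sqrt n}\ge\frac{cA^{1/6}}{A\log A}.$$
This proves the claim if $A$ is large.
\end{proof}

Thus, keeping two paths apart for $A$ times longer reduces the probability by a factor smaller than $A$. We now turn this into a statement about the cluster of a single point.

We apply Lemma \ref{lem:restart} with $\epsilon=1/A$, $\delta=1/2$, $r=r_i=T_i^{4\beta}$ and $a$ such that $r_i^a=T_i^{b/4}$. Let $w_i=\lceil r_i^a\rceil$. We fix a large $i_0$ and set $n=T_{i_0}^3$. We define regular and typical points by Lemma \ref{lem:regular} with $\delta=1/4$ and $m=n$; the constant $c_0$ does not depend on $i_0$. We call $0$ \emph{safe} if $\pr(N_{r_i}\mid\F_0)\le T_i^{-3}$ for all $i\ge i_0$, and we define safety of other points by translation. By \eqref{eq:cond} and Lemma \ref{lem:sparse}, for large $i_0$,
\begin{equation}\label{eq:safe}
\lim_{u\to\infty}\pr(\text{every path of $u$ steps from $0$ has at least $u/2$ points that are typical and safe})=1 .
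\end{equation}

For $i\ge i_0$, let $D_i$ be the event that some $2$-path from $B_n\times\{n\}$ reaches time $n+2T_i+w_i$ and has gap at least $g_h$ throughout $[n+T_h,n+2T_h]$, for each $i_0\le h\le i$. These events decrease with $i$. Let $E$ be determined by $\kappa_0$, and set
$$Q_i=E\cap W_n\cap J_n\cap D_i .$$
Using $\kappa^\rho$ and $\omega^\rho$ with $\rho=\lfloor r_i^{a/2}\rfloor$, we obtain $\tilde Q_i\in\F_{n+3T_i}$ that coincides with $Q_i$ outside $N_{r_i}$.

\begin{claim}\label{cl:rec}
There is $i_1\ge i_0$, not depending on $E$, with the following property. Suppose that $0$ is regular and safe and that $\pr(E\mid\F_0)\ge c_0$. For $i\ge i_1$, let $\pi_i=\pr(Q_i\cap\bigcap_{i_1\le h<i}\tilde Q_h\mid\F_0)$. Then
$$\pi_{i_1}T_{i_1}\ge1\qquad\text{and}\qquad\pi_{i+1}T_{i+1}\ge4\pi_iT_i .$$
\end{claim}

\begin{proof}[Proof of the claim]
We restart from the $2$-paths in the definition of $D_i$, during their last $w_i$ steps. Outside $N_{r_i}$, they lie in $\Lambda_{r_i}$ and their gap in these steps is at least $g_i/2$. For $A_\bz$ we take the event of Claim \ref{cl:pair}, shifted in time by $n$. Then $D_i\setminus N_{r_i}\subset H$ and $G\subset D_{i+1}$.

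Let $V$ be $E\cap W_n$ or $E\cap W_n\cap J_n$. Outside $N_{r_i}$, it coincides with an event of $\F_{n+2T_i}$. So \eqref{eq:restart} and safety give, for every $F\in\F_{n+2T_i}$,
\begin{equation}\label{eq:rec}
\pr(F\cap V\cap D_{i+1}\mid\F_0)\ge\frac7A\,\pr(F\cap V\cap D_i\mid\F_0)-T_i^{-2}.
\end{equation}
We also note that $(7/A)x-2T_i^{-2}\ge(4/A)x$ whenever $x\ge1/T_i$.

Let $p_i=\pr(E\cap W_n\cap D_i\mid\F_0)$. The event $D_{i_0}$ occurs if the two points $(\pm ne_1,n)$ have infinite paths and $N_{r_{i_0}}$ does not occur. Hence, for large $i_0$, Lemma \ref{lem:regular}(c) gives $p_{i_0}\ge c_0\theta^2/2\ge1/T_{i_0}$. By \eqref{eq:rec}, $p_iT_i\ge4^{i-i_0}$. We choose $i_1$ such that $4^{i_1-i_0}\pr(J_n)\ge1$. By (H3)(c), $\pi_{i_1}=\pr(J_n)p_{i_1}\ge1/T_{i_1}$.

For $i\ge i_1$, we use \eqref{eq:rec} with $F=\bigcap_{i_1\le h<i}\tilde Q_h$. Since $Q_{i+1}\subset\tilde Q_i\cup N_{r_i}$, we get $\pi_{i+1}\ge(7/A)\pi_i-2T_i^{-2}$. The claim follows by induction.
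\end{proof}

Let $I>i_1$. From here on, constants do not depend on $I$, and $o(1)$ refers to $I\to\infty$. An \emph{attempt} can start at a point $z=(x,t)$ that is regular and safe and satisfies $\pr(0\to z\mid\F_t)\ge c_0$. We translate the construction above to $z$, with $E=\{0\to z\}$, and check $\tilde Q_{i_1},\dots,\tilde Q_I$ in order. If $\tilde Q_i$ is the first that fails, the attempt ends at time $t+n+3T_i$. If none fails, the attempt \emph{wins}, and it ends at time $t+n+3T_I$.

Given $\F_t$, the probability of passing the checks up to $i$ is within $T_i^{-3}$ of $\pi_i$, so it lies in $[\pi_i/2,2\pi_i]$. By Claim \ref{cl:rec}, the conditional mean duration of the attempt is at most
$$n+3T_{i_1}+\sum_{i_1\le i<I}6\pi_iT_{i+1}\le C\pi_IT_I\le C_1T_I\,\pr(\text{the attempt wins}\mid\F_t).$$
Let $u=\lceil20C_1/\theta\rceil T_I$. We make successive attempts from points of $B_{u^2}\times[0,u]$, each starting as early as possible after the previous one ends, until one wins. At most one attempt wins, so the expected total duration is at most $C_1T_I$. Suppose that $0\to\infty$ and no attempt wins. By \eqref{eq:safe} and Lemma \ref{lem:regular}(b), outside probability $o(1)$ the total duration is then at least $u/2$. By Markov's inequality, some attempt wins with $\pr^*$-probability at least $0.9-o(1)$.

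Outside probability $o(1)$, we have $\tilde Q_I=Q_I$ at all the possible starting points. By (H3)(b), a win then gives two paths from $0$ whose gap is at least $g_I$ throughout some time interval of length $T_I$. This interval lies in $[T_I,u']$, where $u'=u+3T_I$. With $\pr^*$-probability at least $0.7$, this happens and all paths from $0$ stay in $B_{L(u')}$ up to time $u'$. Since $u'\le CT_I$, there is a deterministic $s\in[T_I,u']$ such that, with $\pr^*$-probability at least $c$, all this happens and $s$ is in the first half of the interval.

By Claim \ref{cl:slow}, $L(u')\le CL(T_{I-1})\le C\min\{g_I,L(s)\}$. Hence $\Delta_{K'}(s)\ge c$ for some $K'$ that does not depend on $I$. Letting $I\to\infty$, we reach a contradiction.
\end{proof}

\begin{corollary}\label{cor:steer}
For every $\epsilon>0$ there are arbitrarily large $T$, and integers $\ell\in[T^{b/2},T/10]$, such that for all $|y|\le2\ell$
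$$\pr^*(\text{some infinite path from $0$ satisfies }|\gamma(t)-ty/T|\le\ell/10\text{ for all }t\le T)\ge1-\epsilon .$$
\end{corollary}

\begin{proof}
There are $\delta\in(0,1/(10C_0))$ and arbitrarily large $T'$ such that $\Delta_K(T')\ge\delta$ for all $K$ above a fixed value. Let $L=L(T')$, $n=K^3$, $T=nT'$ and $\ell=\lfloor n\delta L/(2d)\rfloor$. Mixing the symmetric images of the law of $X^+$, we obtain a step law with mean $y/n$. We apply Lemma \ref{lem:walk}, with $U_i$ the ball of radius $\ell/30$ around $iy/n$. By Kolmogorov's inequality, the probability of failure is at most $C/K+K^310^{-K}+o(1)$. For large $K$ this is less than $\epsilon$, and $(2K+1)L+2\ell/n\le\ell/30$.
\end{proof}

\subsection{The finite-size criterion holds}\label{sub:end}

The next proof is a dynamic renormalization in the spirit of \cite{BG}. Instead of fully occupied boxes, the seeds are points that have a high conditional probability of success.

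\begin{proposition}\label{prop:crit}
Condition \eqref{eq:crit} holds for arbitrarily large $N_0$, with some $v_0\in[N_0^{-1/2},1]$.
\end{proposition}

\begin{proof}
Consider Bernoulli oriented site percolation in which an open site $(i,s)$ is joined to all $(i',s+1)$ with $|i'-i|\le1$. We fix a parameter $p<1$ so close to $1$ that this system percolates and satisfies \eqref{eq:crit}. Proposition \ref{prop:ms} applies to it, and we denote by $c_2$ the speed in item (ii).

Let $\epsilon$ be small, $\epsilon'=(3^d+3)\epsilon$, and let $T$ and $\ell$ be as in Corollary \ref{cor:steer}. Set $\rho=\lfloor T^{b/20}\rfloor$, $w=\rho^3$ and $N=T^{10}$. Outside probability $O(T^{-\infty})$, we have $\omega=\omega^\rho$ in $\Lambda_{N^3}$. So in this proof all paths follow the outgoing edges of $\omega^\rho$. We divide $\Z^d$ into the boxes $\ell i+[-\ell/2,\ell/2)^d$, $i\in\Z^d$. Each box has $3^d$ neighbors, including itself. \emph{Layer} $s$ is the time $sT-w$.

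For $z=(x,sT-w)$, let $\Gamma_z$ be the following event: for each neighbor of the box of $x$, some path from $z$ is in that neighbor at layer $s+1$, reaches time $(s+1)T$ and stays within distance $3\ell$ of $x$. Let $M_u(z)=\pr(\Gamma_z\mid\F_u)$. We call $z$ \emph{ready} if $M_{sT}(z)\ge1-\sqrt{\epsilon'}$.

Let $u_k=sT-w+2k\rho$ for $1\le k<w/(2\rho)$. We restart from the descendants of $z$ at times in $[u_k,u_k+\rho]$, and use Corollary \ref{cor:steer} to aim at the centers of the $3^d$ boxes. Outside probability $O(T^{-\infty})$, the error terms in \eqref{eq:restart} and in replacing $\omega$ by $\omega^\rho$ add up to at most $\epsilon$. Thus, for all $k$,
$$M_{u_k}(z)\ge\big(1-(3^d+1)\epsilon\big)\,\pr(z\text{ has a descendant at time }u_k+\rho\mid\F_{u_k})-\epsilon .$$
If $M_{u_k}(z)<1-\epsilon'$, the probability on the right is at most $1-\epsilon$. Its event belongs to $\F_{u_k+2\rho}$. Therefore
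\begin{equation}\label{eq:dull}
\pr\big(z\text{ is }w\text{-alive};\ M_{u_k}(z)<1-\epsilon'\text{ for all }k\big)=O(T^{-\infty}).
\end{equation}
The event in \eqref{eq:dull} is independent of $\F_{(s-1)T}$.

Let $\mathcal D$ be an $\F_{u_1}$-measurable set of points in layer $s$, contained in an $\F_{(s-1)T}$-measurable set with at most $T^C$ points. We stop at the first $u_k$ at which some $z\in\mathcal D$ has $M_{u_k}(z)\ge1-\epsilon'$, and choose such a $z$. By the martingale property and Markov's inequality, it fails to be ready with probability at most $\sqrt{\epsilon'}$. With \eqref{eq:dull}, this gives
\begin{equation}\label{eq:ready}
\pr\big(\mathcal D\text{ has a $w$-alive point but no ready point}\mid\F_{(s-1)T}\big)\le2\sqrt{\epsilon'} .
\end{equation}

A ready point $z=(x,sT-w)$ \emph{succeeds} if each neighbor of its box contains a ready point of layer $s+1$ that is reached from $z$ by a path within distance $3\ell$ of $x$. This event is in $\F_{(s+1)T}$ and depends only on the noise within spatial distance $7\ell$ of $x$. By \eqref{eq:ready}, its probability given $\F_{sT}$ is at least $1-3^{d+1}\sqrt{\epsilon'}$.

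A \emph{run} starts from one ready point, whose box is called active. At each layer, every active box has one chosen ready point. Given the past, the successes of these points are $15$-dependent. A field with a fixed range of dependence and marginals close enough to $1$ dominates the Bernoulli field of parameter $p$ \cite[Theorem 0.0]{LSS}. So, for small $\epsilon$, we can use additional randomness to declare the active boxes open, independently with probability $p$, in such a way that the chosen points of open boxes succeed. The neighbors of open boxes are active at the next layer, with chosen points provided by these successes. The run has the law of a Bernoulli cluster.

We start runs from ready descendants of $0$, beginning a new one as soon as possible whenever no box is active. Suppose that no box is active at a layer $s\le N/T$. By \eqref{eq:ready}, with conditional probability at least $1/2$, either a new run starts at layer $s+1$ or $0$ is not $(s+1)T$-alive. Each run is infinite with a fixed positive probability. By Proposition \ref{prop:ms}(i), the durations of the finite runs have all moments. So, outside probability $O(T^{-\infty})$, if $0$ is $N$-alive then an infinite run starts by layer $N/T$, at a point of $B_{N\rho}$.

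Let $v=c_2\ell/(2T)\ge N^{-1/2}$ and $s^*=N^2/T$. We apply Proposition \ref{prop:ms}(ii) to this run. Outside probability $O(T^{-\infty})$, for every $|y|\le vN^2$, some infinite path of boxes is within $(s^*)^{1/10}$ boxes of $y$ at layer $s^*$. Take its chosen point at layer $s^*+N/T+1$, and go back through the chosen points to its ancestor at time $N^2$. This ancestor is $N$-alive, and its distance to $y$ is at most $\ell\,(2N/T+(s^*)^{1/10}+10)\le N$. Hence $\pr(0\text{ is }(N,v)\text{-bad})=O(N^{-\infty})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perc}]
Reversing time if necessary, we assume $\theta>0$. By Proposition \ref{prop:crit}, the conclusions of Proposition \ref{prop:ms} hold. By ergodicity, with probability tending to $1$, some $z\in B_{\sqrt s}\times\{-s\}$ satisfies $z\to\infty$. By Proposition \ref{prop:ms}(iii), with positive probability arbitrarily long paths end in $B_{n_0}\times\{0\}$. So $\hat\theta>0$, and both propositions also apply to the reversed graph. (Using a block construction in both time directions is an idea of Foxall \cite{Foxall}; see also \cite{CS}.)

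Item (i) is Proposition \ref{prop:ms}(i). For (ii), we use Proposition \ref{prop:ms}(ii) with $y=0$ and $b=1/4$ successively on $[0,t]$, $[t,2t]$, $[2t,4t],\dots$, with a union bound over the starting points.

For (iii), let $2c_*$ be the smaller of the speeds in Proposition \ref{prop:ms}(ii) for the two time directions. Fix $n$ larger than both values of $n_0$ and such that $\pr(W_n)\ge0.9$. Let $u=\lfloor t/2\rfloor$, and let $s\in[t^{1/100},2t^{1/100})$ be a power of $2$. By a union bound we may fix $x$. For $1\le i\le t^{1/10}$, let $y_i$ be a site nearest to $x/2+it^{1/10}e_1$. In what follows we ignore events of probability $O(t^{-\infty})$, and we suppose that $0\to\infty$ and $-\infty\to(x,t)$.

By Proposition \ref{prop:ms}(ii), for each $i$ some infinite path from $0$ is within distance $\sqrt s$ of $y_i$ at time $u-s$. Likewise, some path from $-\infty$ to $(x,t)$ is within distance $\sqrt s$ of $y_i$ at time $u+n+s$. Consider three events: the event of Proposition \ref{prop:ms}(iii) translated to $(y_i,u)$, its time reversal translated to $(y_i,u+n)$, and $W_n(y_i,u)$. They occur together with probability at least $0.7$. Replacing infinite paths by paths of $s$ steps, and $\omega$ by $\omega^s$, makes them independent for different $i$. So they occur together for at least half of the indices.

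Let $\mathcal I$ be the set of $i$ such that $W_n(y_i,u)$ occurs, $0$ is joined to $(y_i+B_n)\times\{u\}$, and $(y_i+B_n)\times\{u+n\}$ is joined to $(x,t)$, by paths within distance $t^{1/3}$ of the segment from $0$ to $(x,t)$. We have shown that $\#\mathcal I\ge t^{1/10}/3$. By (H3)(c), the events $J_n(y_i,u)$ are independent of each other and of $\mathcal I$. So one of them occurs with $i\in\mathcal I$, and (H3)(b) completes the path.
\end{proof}

\section{Proof of Theorems \ref{thm:inv} and \ref{thm:open}}\label{sec:inv}

Let $S$ be viable and $k>\max S$. We define a percolation system $\mathcal G_{S,k}$, using only the marks with types in $S\cup\{k\}$. The noise of $\{x\}\times[t,t+1]$ consists of the crosses at $x$ and the arrows into $x$ during $[t,t+1]$, together with an auxiliary uniform variable. The point $(x,t)$ is free if $\xi^S_t(x)=0$. There is an edge from $(x,t)$ to $(y,t+1)$ if an $(S,k)$-open path joins them. The label of $(x,t)$ also records $\xi^S_t(x)$ and the state of $x$ after each of its marks in $[t,t+1]$. For this system, $\theta=\theta(S,k)$, and $\hat\theta$ is the density of type $k$ under $\nu_{S\cup\{k\}}$.

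To obtain (H3) we cannot simply remove the obstacles, since this would change the later environment in a way that is not monotone. Instead, we move them aside and then put them back.

\begin{lemma}\label{lem:slide}
Suppose that $d\ge2$, or $R_k\ge2$, or $R_i\ge2$ for all $i\in S$. Let $M>5m$, and let $\sigma\in(\{0\}\cup S)^{B_M}$ have at least $\#B_{5m}$ empty sites in each connected component of $B_M\setminus B_m$. Then some finite sequence of marks inside $B_M$ transforms $\sigma$ into itself and creates an open path from each empty site of $B_m$ to each empty site of $B_m$.
\end{lemma}

\begin{proof}
Put a particle of type $k$ on each empty site of $B_m$. An arrow followed by a cross moves any particle to any empty site within its range, and such moves are reversible. On a connected graph, nearest-neighbor moves can turn the set of empty sites into any set of the same size. So we can empty $B_{5m}\setminus B_m$ without touching $B_m$. We then move the particle at each $x\in B_m$ to $4x$, one coordinate at a time and outermost particles first.

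If $d\ge2$ or $R_k\ge2$, the sites of $B_{5m}$ that hold no type of $S$ are now connected by steps within the range $R_k$. So finitely many $k$-arrows join each particle of type $k$ to every other. In the remaining case $d=1$, and a particle of a type in $S$ can move from $4x$ to $4x+2$ and back. While it is at $4x+2$, the site $4x+1$ communicates with the left side. Before and afterwards, this site communicates with the right side. Repeating these moves, we again join all the particles of type $k$. Finally, we undo the moves of the first paragraph in reverse order. The trajectories of the particles of type $k$ are open paths.
\end{proof}

We record two consequences of Theorem \ref{thm:perc}, for any $\mathcal G_{S,k}$ to which it applies. The first follows from the Borel--Cantelli lemma.
\begin{itemize}
\item[(C1)] Almost surely, for all large $t$, items (i)--(iii) with parameter $t$ hold from every point of $\Lambda_{t^3}$, in both time directions. Moreover, no sequence of arrows that meets $[-t^3,t^3]^{d+1}$ travels distance $t^{1/4}$ in one unit of time.
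\item[(C2)] We have $\pr(-\infty\to0\to\infty)>0$. Almost surely, for all large $s$, some $z\in B_{\sqrt s}\times\{s\}$ satisfies $-\infty\to z\to\infty$.
\end{itemize}
To see (C2), take a large $t$ with $-\infty\to(0,t)$. By (C1), the point of such a path at time $0$ has infinite paths in both directions. This gives the first assertion. By (H1) and item (i), the event $\{-\infty\to0\to\infty\}$ coincides with an $r$-local event up to probability $O(r^{-\infty})$, and this gives the second.

\begin{proposition}\label{prop:hyp}
Let $S$ be viable and $k>\max S$. Then $\mathcal G_{S,k}$ satisfies (H1) and (H2). If $\max\{\theta,\hat\theta\}>0$, it also satisfies (H3), and if moreover $d=1$, at most one type of $S\cup\{k\}$ has range less than $2$.
\end{proposition}

\begin{proof}
Hypothesis (H2) is clear. For the other assertions we use induction on $\#S$.

\emph{Hypothesis (H1).} If $S\ne\emptyset$, write $S=S'\cup\{i\}$ with $i=\max S$. By induction, Theorem \ref{thm:perc} applies to $\mathcal G_{S',i}$. So, outside probability $O(r^{-\infty})$, we have $\xi^S_0(0)=i$ if and only if a path of $r$ steps for the labels $\omega^r$ of $\mathcal G_{S',i}$ ends at $0$. Hence $\xi^S_0(0)$ coincides with an $r$-local variable up to probability $O(r^{-\infty})$. This is trivial if $S=\emptyset$. Outside probability $O(r^{-\infty})$, the label of $0$ in $\mathcal G_{S,k}$ is determined by $\xi^S_{-1}$ on $B_r$ and the marks in $B_r\times[-1,1]$. This proves (H1).

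\emph{Two nearest-neighbor types in $d=1$.} Suppose that $d=1$, $R_k<2$ and $R_i<2$ for some $i\in S$. We work in $\mathcal G_{S\cap[1,i),i}$. By (C2) and ergodicity, at time $0$ there are points $z_-$ and $z_+$, on opposite sides of the origin, that have infinite paths in both directions. There are also arbitrarily large $t$ and $t'$ such that $(0,t)$ and $(0,-t')$ have this property. By (C1), we can choose them so that $(0,-t')\to z_\pm\to(0,t)$. These four nearest-neighbor paths are occupied by type $i$ and surround $(0,0)$. An $(S,k)$-open path cannot cross them, so $\theta=\hat\theta=0$. Thus we may assume the hypothesis of Lemma \ref{lem:slide}.

\emph{Hypothesis (H3).} Let $m=n^4$, $M=n^5$ and $h=e^{-n}$. Let $I=[s,s+h]$ be one of the intervals $I_1=[0,h]$ and $I_2=[n-h,n]$. The \emph{inner marks} are the crosses in $B_M\times I$ and the arrows with both ends in $B_M\times I$. Let $W(I)$ be the event that:
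\begin{itemize}
\item no arrow during $I$ has exactly one end in $B_M$;
\item the restriction $\sigma$ of $\xi^S_s$ to $B_M$ satisfies the hypothesis of Lemma \ref{lem:slide};
\item $\xi^S_{s+h}=\sigma$ on $B_M$.
\end{itemize}
For each such $\sigma$ we fix a sequence as in Lemma \ref{lem:slide}. Let $\pi(\sigma)>0$ be the probability that the inner marks form exactly this sequence, given that they transform $\sigma$ into itself. Let $\pi_0=\min_\sigma\pi(\sigma)$, and let $U$ be the auxiliary variable of the segment that contains $\{0\}\times I$. On $W(I)$, we say that $J(I)$ occurs if the inner marks form the fixed sequence and $U\le\pi_0/\pi(\sigma)$. Outside $W(I)$, we say that it occurs if $U\le\pi_0$.

We condition on all the noise except $U$ and the inner marks. This determines the first two conditions of $W(I)$. On $W(I)$, it also determines $\xi^S$ outside $B_M\times(s,s+h)$, and $J(I)$ has conditional probability $\pi_0$. Outside $W(I)$, the event $J(I)$ has probability $\pi_0$ even given the inner marks. So $J(I)$ is independent of the $\sigma$-algebra generated by this noise, by $W(I)$, and by $\xi^S$ outside $B_M\times(s,s+h)$.

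Let $W'$ be the event that an open path crosses $B_m\times[h,n-h]$ from bottom to top. We set
$$J_n=J(I_1)\cap J(I_2),\qquad W_n=W(I_1)\cap W'\cap W(I_2).$$
Then (H3)(b) holds and $\pr(J_n)=\pi_0^2$. The independence just proved, used for $I_1$ and then for $I_2$, gives (H3)(c) with $\beta=6$.

It remains to see that $(W_n^c)$ is negligible. A site is empty at time $s$ if during $[s-1,s]$ it receives crosses of all types and no arrow. These events are independent for different sites. The event $W(I)$ occurs if enough of them occur and no mark touches $B_M\times I$. This is an $n^6$-local event of probability $1-O(n^{-\infty})$. For $W'$, take about $n/2$ sites of $B_{m/2}$ at mutual distances at least $n^3$. Near each of them, with probability at least $\max\{\theta,\hat\theta\}/2$, an open path goes from time $0$ to time $n$ staying within distance $n^2$ of the site. These events become local and independent when $\omega$ is replaced by $\omega^n$.
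\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Item (a) follows from Proposition \ref{prop:hyp} and Theorem \ref{thm:perc}.

For (b), we prove by induction on $\#S$ the following statement. If $S$ is viable for given rates, then it is viable in a neighborhood of these rates. Moreover, in this neighborhood $\xi^S_0(0)$ is approximated by fixed $r$-local functions of the marks, with error $O(r^{-\infty})$ uniformly in the rates.

Assume this for $S$, and let $S\cup\{k\}$ be viable, with $k>\max S$. Then $\mathcal G_{S,k}$ satisfies (H1) with the same $\omega^r$ and $\varphi$ in a neighborhood. Probabilities of local events are continuous in the rates. By uniform approximation, so are the probabilities that $0$ is $(N,v)$-bad, or $t$-alive, in the reversed graph. By Proposition \ref{prop:crit}, the reversed graph satisfies \eqref{eq:crit} at the given rates, and hence nearby with the same $N_0$. So Proposition \ref{prop:ms}(i) holds uniformly. It follows that $\hat\theta$ is a uniform limit of continuous functions, and is positive near the given rates. The approximation of $\xi_0^{S\cup\{k\}}(0)$ in the proof of Proposition \ref{prop:hyp} is also uniform.
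\end{proof}

\begin{remark}
Every set of types is viable for suitable parameters. Indeed, let $S$ be viable. Call $(x,t)$ usable if $x$ receives crosses of all the types of $S$ during $[t-1,t]$, no arrow of these types during $[t-1,t+2]$, and no $k$-cross during $[t,t+2]$. A large cube contains a usable site with probability close to $1$. For large $R_k$ and then large $\lambda_k$, all the $k$-arrows between two adjacent cubes appear in a unit time interval with probability close to $1$. Comparison with oriented percolation \cite{LSS} gives $\theta(S,k)>0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $\mu$ be invariant. We construct $\{\zeta_t\}_{t\in\mathbb R}$ with marginal $\mu$, jointly stationary with the marks, such that the marks after time $t$ are independent of everything before. We show by induction on $k$ that, almost surely, the types up to $k$ of $\zeta$ coincide at all times with $\xi^S$ for some random viable $S\subset\{1,\dots,k\}$.

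Fix a viable $S\subset\{1,\dots,k-1\}$. We work on the event that the types smaller than $k$ coincide with $\xi^S$, which is invariant under time shifts. Each particle of type $k$ is then the end of an $(S,k)$-open path from time $-\infty$, so it is also a particle of $\xi^{S\cup\{k\}}$. If $S\cup\{k\}$ is not viable, type $k$ is therefore absent.

Suppose that $S\cup\{k\}$ is viable, and restrict further to the invariant event that type $k$ is present at some time. By Poincar\'e recurrence, some site $x$ has type $k$ at arbitrarily large integer times $t$. The ancestor of $(x,t)$ at time $0$ is $t$-alive. So, by (C1), there is a particle $z$ of type $k$ at time $0$ with $z\to\infty$. Fix a site $y$. By (C1) again, for all large integers $t$, if $\xi^{S\cup\{k\}}_t(y)=k$ then $z\to(y,t)$, and hence $\zeta_t(y)=k$. Thus the event $\{\xi^{S\cup\{k\}}_t(y)=k\ne\zeta_t(y)\}$ occurs for only finitely many $t\in\mathbb N$. By Poincar\'e recurrence, it almost surely occurs for no integer $t$. This completes the induction.

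We conclude that $\zeta=\xi^{\mathbf S}$ for a random viable set $\mathbf S$. For each $t$, $\mathbf S$ is the set of types present in $\zeta_t$, so it is independent of the marks after time $t$. Hence it is independent of all the marks, and $\mu=\sum_S\pr(\mathbf S=S)\nu_S$. The measures $\nu_S$ with $S$ viable are mutually singular, so they are the extremal ones.
\end{proof}

\section{Convergence results}\label{sec:conv}

\subsection{Proof of Theorem \ref{thm:conv}}

We denote by $\mathcal K(c,s)$ the cone $\{(x,t):t\ge s,\ |x|\le ct\}$.

\begin{lemma}\label{lem:cone}
Let $S\cup\{k\}$ be viable, with $k>\max S$. Let $c\in(0,1)$ and $c'=\min\{c,c_*\}/8$. Almost surely, for all large integers $s$, the following holds for every initial configuration. Suppose that the types smaller than $k$ of $\zeta$ coincide with $\xi^S$ in $\mathcal K(c,s)$. Suppose also that $\zeta_s(y)=k$ and $(y,s)\to\infty$ in $\mathcal G_{S,k}$, for some $y\in B_{c's}$. Then the types up to $k$ coincide with $\xi^{S\cup\{k\}}$ in $\mathcal K(c'/2,2s)$.
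\end{lemma}

\begin{proof}
Inside $\mathcal K(c,s)$, type $k$ propagates exactly along the $(S,k)$-open paths. We use (C1) throughout. Let $t\ge2s$ be an integer and $|x|\le c't$.

If $\zeta_t(x)=k$, the ancestral line of this particle stays in $\mathcal K(c,s)$ during the last $\lfloor\sqrt t\rfloor$ units of time. By item (i) with time reversed, $-\infty\to(x,t)$.

Conversely, suppose that $-\infty\to(x,t)$. Let $s_i=2^is$, and choose $i\ge0$ with $t\in[2s_i,4s_i]$. By item (ii), some infinite path from $(y,s)$ stays in $\mathcal K(c/2,s)$ and passes through a point $(y_i,s_i)$ with $|y_i|\le c's_i$. We have $|x-y_i|\le c_*(t-s_i)$. By item (iii), $(y_i,s_i)$ is joined to $(x,t)$ inside $\mathcal K(c/2,s)$. Hence $\zeta_t(x)=k$.

So the two processes agree in $B_{c't}$ at the integer times $t\ge2s$. By the bound on the arrows in (C1), they agree in $\mathcal K(c'/2,2s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
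(a) On $\{\mathcal P=S\}$, we show by induction that the types up to $k$ coincide with $\xi^{S\cap[1,k]}$ in some cone. Suppose that this holds for $k-1$ in $\mathcal K(c,s_0)$, with $c\in(0,1)$ rational. If $k\notin S$, type $k$ is absent from some cone, by the definition of $\mathcal P$. If $k\in S$, there are arbitrarily large $t$ with a particle of type $k$ in $B_{c't/2}$. By (C1), its ancestor at time $s=\lceil t-\sqrt t\rceil$ lies in $B_{c's}$ and has an infinite path. So Lemma \ref{lem:cone} applies. The limit in (a) follows because the time shift of the marks is mixing.

(b) Suppose that $\zeta_0$ has only types of $S$ and agrees with $\xi^S_0$ on $B_{s^2}$. By (C1), for large $s$ the two processes agree on $B_{2^qs}\times[0,2^qs]$. We apply Lemma \ref{lem:cone} to the types of $S$ in increasing order, at the times $s,2s,4s,\dots$, with the points $y$ given by (C2). Thus, almost surely for all large $s$, every such $\zeta_0$ gives $\mathcal P=S$. The configuration $\xi^S_0$ is independent of the marks after time $0$. So, for each $\epsilon>0$, there is a configuration $\sigma$ on a box $B_n$ such that $\pr(\mathcal P=S)\ge1-\epsilon$ whenever $\zeta_0$ has only types of $S$ and contains a translate of $\sigma$.

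Suppose now that $B_m$ contains all the types of $S$. Then $\sigma$ can be produced by a finite sequence of marks in a box that depends only on $m$ and $n$. We first remove all but one particle of each type. The remaining particles can be moved to any positions and put in any order; for $d=1$ this uses that at most one type of $S$ has range less than $2$. We then use them as parents to fill $B_n$ in lexicographic order. So there is a local event of the marks, with probability bounded below, on which $\zeta_1$ contains $\sigma$. This proves that $\pr(\mathcal P=S)>0$.

If the law of $\zeta_0$ is translation invariant, then almost surely there is $m$ such that infinitely many translates of $B_m$ contain all the types of $S$. Hence $\zeta_1$ almost surely contains a translate of $\sigma$. Since $\epsilon$ is arbitrary, $\pr(\mathcal P=S)=1$, and we conclude by (a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:gbt}}

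Let $q=2$. If $\lambda_1/\delta_1\ne\lambda_c$, then in $\mathcal G_{\emptyset,1}$
\begin{equation}\label{eq:trees}
\pr(\text{a path of $t$ steps ends at }0;\ -\infty\not\to0)=O(t^{-\infty}).
\end{equation}
In the supercritical case this is Theorem \ref{thm:perc}(i). In the subcritical case it follows from self-duality and the exponential decay of the probability of surviving up to time $t$ \cite{BG91,AJ}.

\begin{lemma}\label{lem:persist}
Type $k$ persists almost surely on $\{k\in\mathcal S\}$ in each of the following cases:
\begin{itemize}
\item[(1)] $\{k\}$ is viable and $\zeta_0$ has no particle of type smaller than $k$;
\item[(2)] $k=2$, $\lambda_1/\delta_1\ne\lambda_c$, and bushes have positive density under $\nu_{\{1,2\}}$.
\end{itemize}
\end{lemma}

\begin{proof}
By L\'evy's zero-one law, it is enough to bound the probability of persistence from below, uniformly over the configurations with a particle of type $k$ at the origin. In case (1), such a bound follows from Theorem \ref{thm:perc}(ii).

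In case (2), with probability at least $c(n)>0$, at time $1$ the origin still has a bush and $B_n$ has no tree. So we may start from such a configuration. Consider the region $\{(x,t):t\ge0,\ |x|\le n/2+t\}$. A tree of $\zeta$ at a point $(x,t)$ of this region is the end of a path that starts outside $B_n$ at time $0$. With probability tending to $1$ as $n\to\infty$, this forces $t\ge\sqrt n$, and then by \eqref{eq:trees} all such trees are also trees of $\xi^{\{1\}}$. By Theorem \ref{thm:perc}(ii), with probability at least $\theta(\{1\},2)-o(1)$, some infinite $(\{1\},2)$-open path from $(0,0)$ stays in the region and has $|\gamma(t)|=o(t)$. We have $\theta(\{1\},2)>0$ by Theorem \ref{thm:open}. When both events occur, the bushes persist. It remains to fix $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gbt}]
Let $S_1=\mathcal S\cap\{1\}$ if the trees are supercritical, and $S_1=\emptyset$ otherwise. Then $\mathcal P\cap\{1\}=S_1$ almost surely. In the supercritical case this is Lemma \ref{lem:persist}. In the subcritical case it follows from \eqref{eq:trees} and the Borel--Cantelli lemma. In the critical case the finitely many trees die out, by Theorem \ref{thm:open}. By Theorem \ref{thm:conv} applied to the trees alone, they coincide with $\xi^{S_1}$ in a cone.

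Consider first the event that $S_1\cup\{2\}$ is viable. On it, the bushes persist if and only if they survive. This follows from case (2) of Lemma \ref{lem:persist} if the trees survive, and otherwise from case (1) applied at their extinction time. So $\mathcal P$ is viable and $\xi^{\mathcal P}=\xi^{\mathcal S}$. By Theorem \ref{thm:conv}, $\zeta$ coincides with $\xi^{\mathcal S}$ in a cone.

Consider now the event that $S_1\cup\{2\}$ is not viable, so that $\xi^{\mathcal S}=\xi^{S_1}$. Fix $x$ and $s$. Outside probability $o(1)$ as $t\to\infty$, a bush at $(x,t)$ is the end of an $(S_1,2)$-open path of duration $s$. The probability of such a path tends to $0$ as $s\to\infty$.

In both cases, $\zeta_t(x)$ and $\xi^{\mathcal S}_t(x)$ differ with probability tending to $0$, for every $x$. Since the time shift of the marks is mixing, $\pr(\xi^S_t\in F;\ \mathcal S=S)$ tends to $\nu_S(F)\pr(\mathcal S=S)$ for every cylinder set $F$. Summing over $S$ completes the proof.
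\end{proof}

\begin{thebibliography}{99}
\bibitem{AJ} M. Aizenman and P. Jung. On the critical behavior at the lower phase transition of the contact process. \emph{ALEA} 3 (2007), 301--320.
\bibitem{AMPV} E. Andjel, T. Mountford, L. P. R. Pimentel and D. Valesin. Tightness for the interface of the one-dimensional contact process. \emph{Bernoulli} 16 (2010), 909--925.
\bibitem{AMV} E. Andjel, T. Mountford and D. Valesin. Equilibrium of the interface of the grass-bushes-trees process. \emph{Bernoulli} 24 (2018), 2256--2277.
\bibitem{BGray} C. Bezuidenhout and L. Gray. Critical attractive spin systems. \emph{Ann. Probab.} 22 (1994), 1160--1194.
\bibitem{BG} C. Bezuidenhout and G. Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18 (1990), 1462--1482.
\bibitem{BG91} C. Bezuidenhout and G. Grimmett. Exponential decay for subcritical contact and percolation processes. \emph{Ann. Probab.} 19 (1991), 984--1009.
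\bibitem{CS} C. Campailla and J. M. Swart. Equivalence of finite and infinite survival and sharpness of the phase transition for additive particle systems. arXiv:2611.11441.
\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten. Greedy lattice animals I: upper bounds. \emph{Ann. Appl. Probab.} 3 (1993), 1151--1169.
\bibitem{DM} R. Durrett and A. M. M\o ller. Complete convergence theorem for a competition model. \emph{Probab. Theory Related Fields} 88 (1991), 121--136.
\bibitem{DSch} R. Durrett and R. Schinazi. Asymptotic critical value for a competition model. \emph{Ann. Appl. Probab.} 3 (1993), 1047--1066.
\bibitem{DS} R. Durrett and G. Swindle. Are there bushes in a forest? \emph{Stochastic Process. Appl.} 37 (1991), 19--41.
\bibitem{FV} J. Fernley and D. Valesin. Competitive displacement in the grass-bushes-trees process on a scale-free network. arXiv:2610.20984.
\bibitem{Foxall} E. Foxall. New results for the two-stage contact process. \emph{J. Appl. Probab.} 52 (2015), 258--268.
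\bibitem{Harris} T. E. Harris. Contact interactions on a lattice. \emph{Ann. Probab.} 2 (1974), 969--988.
\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.
\bibitem{Ma} R. Ma. Complete convergence theorem for a two-level contact process. arXiv:1904.08401.
\bibitem{PM} M. Pent\'on Machado. Convergence of the one-dimensional contact process with two types of particles and priority. arXiv:2011.02374.
\bibitem{Remenik} D. Remenik. The contact process in a dynamic random environment. \emph{Ann. Appl. Probab.} 18 (2008), 2392--2420.
\bibitem{SS} M. Seiler and A. Sturm. Contact process in an evolving random environment. arXiv:2203.16270.
\bibitem{SW} J. E. Steif and M. Warfheimer. The critical contact process in a randomly evolving environment dies out. \emph{ALEA} 4 (2008), 337--357.
\bibitem{Tilman} D. Tilman. Competition and biodiversity in spatially structured habitats. \emph{Ecology} 75 (1994), 2--16.
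\end{thebibliography}

\end{document}
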